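\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\fz}{\mathcal{F}}
\newcommand{\lipz}{\operatorname{Lip}_0}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Tree metrics and Hlawka's inequality]{Tree metrics and Hlawka's inequality:\\ a short proof of Godard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 05C05, 54E35}
\keywords{Lipschitz-free spaces, subspaces of $L_1$, real trees, four-point condition, Hlawka's inequality}

\begin{abstract}
We give a short, self-contained proof of Godard's theorem that a Lipschitz-free space embeds isometrically in an $L_1$-space exactly when the underlying metric space embeds isometrically in an $\rr$-tree. The main observation is that the four-point condition is a single instance of Hlawka's inequality.
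\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $(M,d)$ with a base point $0$, write $\lipz(M)$ for the Banach space of Lipschitz functions $f:M\to\rr$ with $f(0)=0$, normed by the Lipschitz constant. The Lipschitz-free space $\fz(M)$ is the closed subspace of $\lipz(M)^*$ generated by the functionals $\delta_x:f\mapsto f(x)$; see \cite{Wea}. Thus $\delta_0=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. If $M$ lies in a larger metric space $N$, every $1$-Lipschitz function $f$ on $M$ has the $1$-Lipschitz extension $\inf_{y\in M}(f(y)+d(\cdot,y))$ to $N$, so $\fz(M)$ is isometrically a subspace of $\fz(N)$. Isometries between Banach spaces are understood to be linear.

A.~Godard proved in \cite[Theorem 4.2]{God} that three properties are equivalent: $\fz(M)$ embeds isometrically in an $L_1$-space, $M$ satisfies the four-point condition, and $M$ embeds isometrically in an $\rr$-tree. To obtain the four-point condition, he uses the theory of zonoids to see that the Lipschitz unit ball over four points has centrally symmetric faces. He then describes the symmetry of one face by a list of nine alternatives, which he reduces to six and finally to two. To pass from trees to $L_1$, he constructs a length measure, proves $L_1^*=L_\infty$ for this measure (which need not be $\sigma$-finite), differentiates Lipschitz functions almost everywhere, and takes preduals.

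Special cases have since received simpler proofs. Direct computations of the norm on a weighted tree appear in \cite[Proposition 2.1]{DKO} and \cite{MV}. Counting extreme points shows that a finite $M$ with $\fz(M)$ isometric to $\ell_1^n$ is a weighted tree (\cite{AFGZ}, \cite[Proposition 3.12]{Sch}), but this count does not apply to subspaces of $\ell_1^n$. The link between finite tree metrics and zonotopes is studied further in \cite{DH,Alc}.

Our aim is to prove the whole theorem, for arbitrary metric spaces, by elementary means. The step which we believe to be new is the derivation of the four-point condition: we apply Hlawka's inequality to three consecutive sides of a quadrilateral and evaluate one Lipschitz function. This needs no convex geometry and no case analysis. For the embedding in $L_1$, we adapt the arguments known for weighted trees, and so avoid both differentiation and the duality theorem. The remaining implication is classical and is quoted in \cite{God}; we prove it as well.

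\section{Preliminaries}

This section collects two standard facts: an $\rr$-tree sits isometrically in an $L_1$-space, and $L_1$-spaces satisfy Hlawka's inequality. We use the same notion of $\rr$-tree as \cite{God}.

\begin{defn}\label{tree}
A metric space $T$ is an \emph{$\rr$-tree} when the following hold.
\begin{itemize}
\item[(a)] Given $x,y\in T$, exactly one isometric map $[0,d(x,y)]\to T$ starts at $x$ and ends at $y$. Its image is written $[x,y]$.
\item[(b)] The image of every continuous injection $\gamma:[0,1]\to T$ is $[\gamma(0),\gamma(1)]$.
\end{itemize}
\end{defn}

Fix a base point $0$ in an $\rr$-tree $T$, and let $x,y\in T$. The set $[0,x]\cap[0,y]$ is compact, and by (a) it contains $[0,z]$ whenever it contains $z$. Writing $x\wedge y$ for its farthest point from $0$, we therefore have
\[
[0,x]\cap[0,y]=[0,x\wedge y].
\]
The segments $[x,x\wedge y]$ and $[x\wedge y,y]$ meet only at $x\wedge y$, so by (b) their union is $[x,y]$. Hence the symmetric difference of $[0,x]$ and $[0,y]$ is $[x,y]\setminus\{x\wedge y\}$.

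Let $\lambda$ be the one-dimensional Hausdorff measure on $T$. As on any metric space, it is a Borel measure which gives mass $\ell$ to every isometric copy of an interval of length $\ell$ (see \cite[\S\S1.7, 2.6]{BBI}). The indicator functions $\chi_x=\mathbf 1_{[0,x]}\in L_1(\lambda)$ thus satisfy
\begin{equation}\label{chi}
\chi_0=0\qquad\text{and}\qquad \|\chi_x-\chi_y\|_1=d(x,y).
\end{equation}

The next inequality is due to Hlawka for Euclidean norms \cite{Hor}, and is well known in $L_1$.

\begin{prop}\label{hlawka}
Any three elements $u_1,u_2,u_3$ of an $L_1$-space satisfy
\[
\|u_1+u_2\|+\|u_2+u_3\|+\|u_1+u_3\|\le\|u_1\|+\|u_2\|+\|u_3\|+\|u_1+u_2+u_3\|.
\]
\end{prop}

\begin{proof}
By integration, it suffices to treat real numbers. The left side is then $\pm(u_1+u_2)\pm(u_2+u_3)\pm(u_1+u_3)$ for some choice of signs, so it is twice the modulus of one of $u_1$, $u_2$, $u_3$, $-(u_1+u_2+u_3)$. These four numbers add up to zero, so the modulus of each is at most the sum of the other three moduli.
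\end{proof}

\section{The Lipschitz-free space of an $\rr$-tree}

We now show that the map $x\mapsto\chi_x$ remains isometric after linearization. For weighted trees this map is used in \cite[Section 4]{MV}, and the expansion along edges in \cite[Proposition 2.1]{DKO}. Godard shows more, namely that $\fz(T)$ is itself an $L_1$-space \cite[Corollary 3.3]{God}, but the characterization only calls for an embedding.

\begin{prop}\label{embed}
For every pointed $\rr$-tree $T$, there is a linear isometric embedding $J:\fz(T)\to L_1(\lambda)$ with $J\delta_x=\chi_x$ for all $x\in T$.
\end{prop}

\begin{proof}
Let $m=\sum_{x\in F}a_x\delta_x$ and $g=\sum_{x\in F}a_x\chi_x$, where $F\subset T$ is finite. By \eqref{chi}, the function $f(x)=\int\chi_x\sign(g)\,d\lambda$ is $1$-Lipschitz and vanishes at $0$. Hence $\|g\|_1=m(f)\le\|m\|$, and $Jm=g$ defines a linear contraction on $\fz(T)$. By density, it remains to show that $\|m\|\le\|Jm\|_1$ for such $m$.

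Finitely many segments $[0,x]$ have only finitely many intersections, so we may enlarge $F$ to a finite set which contains $0$ and is stable under $\wedge$. For $x\in F\setminus\{0\}$, let $x^-$ be the point of $F\cap[0,x)$ nearest to $x$. The half-open segments $(x^-,x]$ are pairwise disjoint. Indeed, if $z$ lies in $(x^-,x]$ and in $(y^-,y]$, then so does $x\wedge y$, which belongs to $[z,x]\cap[z,y]$. As $x\wedge y\in F$, this forces $x=x\wedge y=y$.

By telescoping, we can write $m=\sum_{x\in F\setminus\{0\}}c_x(\delta_x-\delta_{x^-})$. Then
\[
\|m\|\le\sum|c_x|\,d(x^-,x)=\Bigl\|\sum c_x\mathbf 1_{(x^-,x]}\Bigr\|_1=\|Jm\|_1.\qedhere
\]
\end{proof}

\section{Godard's characterization of tree metrics}

In this last section we prove the theorem. No separability or completeness is assumed.

\begin{defn}
A metric space $M$ satisfies the \emph{four-point condition} when, for all $x,y,z,w\in M$,
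\begin{equation}\label{four}
d(x,z)+d(y,w)\le\max\bigl(d(x,y)+d(z,w),\ d(y,z)+d(x,w)\bigr).
\end{equation}
\end{defn}

If $x,y,z,w$ are viewed as the successive vertices of a quadrilateral, \eqref{four} compares the diagonals with the two pairs of opposite sides.

\begin{thm}[Godard]\label{main}
For any metric space $M$, the following are equivalent.
\begin{itemize}
\item[\textup{(1)}] $\fz(M)$ embeds linearly and isometrically in an $L_1$-space.
\item[\textup{(2)}] The four-point condition holds in $M$.
\item[\textup{(3)}] $M$ is isometric to a subset of an $\rr$-tree.
\end{itemize}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). Put $S=d(x,y)+d(z,w)$ and $S'=d(y,z)+d(x,w)$. Proposition \ref{hlawka}, applied to $\delta_x-\delta_y$, $\delta_y-\delta_z$ and $\delta_z-\delta_w$, reads
\begin{equation}\label{quad}
d(x,z)+d(y,w)+\|\delta_x-\delta_y+\delta_z-\delta_w\|\le S+S'.
\end{equation}
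The function
\[
f=\min\bigl(d(\cdot,y)-d(x,y),\ d(\cdot,w)-d(x,w)\bigr)
\]
is $1$-Lipschitz, with $f(x)=0$, $f(y)\le-d(x,y)$ and $f(w)\le-d(x,w)$. Testing against $f-f(0)$ gives
\begin{equation}\label{match}
\|\delta_x-\delta_y+\delta_z-\delta_w\|\ge f(z)+d(x,y)+d(x,w)=\min(S,S').
\end{equation}
Therefore $d(x,z)+d(y,w)\le S+S'-\min(S,S')=\max(S,S')$.

\medskip
\noindent(2) $\Rightarrow$ (3). This is classical (see \cite[Theorem 8]{Dre} or \cite[Chapter 3]{Eva}). We follow the usual construction, which glues intervals according to the Gromov product
\[
(x|y)=\tfrac12\bigl(d(0,x)+d(0,y)-d(x,y)\bigr).
\]
We have $0\le(x|y)\le d(0,x)=(x|x)$, and \eqref{four} with $w=0$ says that $(x|z)\ge\min((x|y),(y|z))$. Introduce symbols $x_s$, for $x\in M$ and $0\le s\le d(0,x)$. For $p=x_s$ and $q=y_t$, put
\[
|p|=s,\qquad \gp pq=\min\bigl(s,t,(x|y)\bigr),\qquad \rho(p,q)=|p|+|q|-2\gp pq .
\]
Then $\gp pp=|p|$, and any three symbols satisfy
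\begin{equation}\label{ultra}
\gp pr\ge\min\bigl(\gp pq,\gp qr\bigr).
\end{equation}
Adding $|q|\ge\max(\gp pq,\gp qr)$ to \eqref{ultra} gives the triangle inequality for $\rho$. Let $T$ be the metric space obtained by identifying symbols at distance zero. The map $x\mapsto x_{d(0,x)}$ embeds $M$ isometrically in $T$. Since $|p|$ is the distance from $p$ to the image of $0$, both $|\cdot|$ and $\gp\cdot\cdot$ are well defined and continuous on $T$.

To see that $T$ is an $\rr$-tree, fix $p=x_s$ and $q=y_t$, and put $h=\gp pq$. For $h\le a\le s$ and $h\le b\le t$, we have $\rho(x_a,y_b)=(a-h)+(b-h)$. The maps $a\mapsto x_a$ and $b\mapsto y_b$ are isometric, so
\[
I=\{x_a:h\le a\le s\}\cup\{y_b:h\le b\le t\}
\]
is an isometric copy of an interval, with endpoints $p$ and $q$.

We claim that every continuous path $\gamma:[0,1]\to T$ from $p$ to $q$ covers $I$. By symmetry, it is enough to show that it visits $x_a$ when $h\le a<s$. The function $\gp p{\gamma(\cdot)}$ goes from $s$ to $h$. Let $\tau>0$ be the first time it equals $a$, and put $r=\gamma(\tau)$. For $\sigma<\tau$ we have $\gp p{\gamma(\sigma)}>a=\gp pr$, so $\gp{\gamma(\sigma)}r\le a$ by \eqref{ultra}. Letting $\sigma\to\tau$ gives $|r|\le a$. Since $\gp{x_a}r=\min(a,\gp pr)=a$, we get $\rho(x_a,r)=|r|-a\le0$, which proves the claim.

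If $\gamma$ is also injective, it is a homeomorphism onto its image. Then $\gamma^{-1}(I)$ is connected and contains $0$ and $1$, so the image of $\gamma$ is exactly $I$. In particular, an isometric path from $p$ to $q$ has image $I$, and it is unique because a point of $I$ is determined by its distance to $p$. Both conditions of Definition \ref{tree} follow.

\medskip
\noindent(3) $\Rightarrow$ (1). If $M$ is contained in an $\rr$-tree $T$, then $\fz(M)$ is isometrically a subspace of $\fz(T)$, and Proposition \ref{embed} applies.
\end{proof}

By the triangle inequality, \eqref{match} is in fact an equality; it is the familiar formula for the cost of transporting two unit masses. So in every metric space, the instance \eqref{quad} of Hlawka's inequality and the four-point inequality \eqref{four} are the same statement.

The proof also shows that $\fz(M)$ embeds isometrically in an $L_1$-space as soon as it satisfies Hlawka's inequality. For finite $M$, this is a case of Witsenhausen's theorem that Hlawka's inequality characterizes the subspaces of $L_1$ among finite-dimensional polyhedral spaces \cite{Wit}. Godard recalls that characterization in a remark following his theorem, but does not use the inequality in his proof. The argument above needs only its elementary half, Proposition \ref{hlawka}.

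\end{document}
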